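# Boundary correlations of the Z-invariant Ising model: exact formulas and the massive scaling limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pham-Mariotti, extending work of Galashin, described the boundary spin correlations of the Z-invariant Ising model in a non-alternating region through the span of an explicit curve. Recovering the correlations from this span requires inverting an $n\times n$ matrix. We determine the dimension of the span for every region, and we carry out the inversion for regular polygons at every temperature. Our main theorem carries it out asymptotically for a large class of shapes. It gives the critical and massive scaling limits of the boundary correlations, with the exact normalising constant and no bound on the rhombus angles.

## 1. Introduction

### 1.1 Setting

A *region* is a simple polygon $R$ tiled edge to edge by rhombi of side $\delta$. Colour the vertices of the tiling alternately black and white, and put Ising spins on the black ones, with free boundary conditions. If a rhombus has angle $2\theta$ at its black vertices, their coupling $J$ is given by
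$$e^{2J}=\frac{1+\operatorname{sn}\theta}{\operatorname{cn}\theta}.$$
The Jacobi functions have modulus $k$, with $k^2\in(-\infty,1)$, and their arguments are multiplied by $2K(k)/\pi$. Put $k'=\sqrt{1-k^2}$ and let $q\in(-1,1)$ be the nome, so that $k^2=16q+O(q^2)$. The model is critical at $q=0$.

List the boundary vertices counterclockwise as $w_0,b_1,w_1,\dots,b_n,w_n=w_0$, with the $b_l$ black. The boundary sides are $\delta v_1,\dots,\delta v_{2n}$, and indices are extended periodically. Write $v_p=e^{2i\alpha_p}$, where $2(\alpha_{p+1}-\alpha_p)\in(-\pi,\pi)$ is the turning angle. Thus $\alpha_{p+2n}=\alpha_p+\pi$. We study
$$M_{jl}=\langle\sigma_{b_j}\sigma_{b_l}\rangle .$$

### 1.2 Previous results

Galashin and Pylyavskyy [GP] encode $M$ by the $n$-dimensional space $V_R\subset\mathbb R^{2n}$ with equations
$$x_{2j-1}-x_{2j}=\sum_{l\ne j}(-1)^{j+l}\operatorname{sgn}(l-j)\,M_{jl}\,(x_{2l-1}+x_{2l}),\qquad 1\le j\le n .$$
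A region is *alternating* if $v_a=-v_b=v_c=-v_d$ for some $1\le a<b<c<d\le2n$. For non-alternating regions, $V_R$ is the span of an explicit curve $\gamma_R$. This is due to Galashin [Ga] for $q=0$, and is the main theorem of Pham-Mariotti [PM] for all $q$. For alternating regions, both papers use a different basis, made of truncated derivatives of $\gamma_R$.

In either case one must invert a matrix to obtain $M$. Galashin did this, and derived asymptotics, for the critical regular polygon. Off criticality, [PM, §5] leaves even the first-order correction for the regular polygon unevaluated.

Other methods give asymptotics of boundary correlations on the square lattice. See [MW] and [CGG] for the half-plane, and [HK] for critical domains with the spins on straight parts of the boundary. For rhombus tilings with angles bounded away from zero, convergence is known for fermionic observables and crossing probabilities [CS, Pa], and for bulk spin correlations [CIM]. I know of no earlier result that gives the normalised limit of boundary correlations in a bounded domain with nonzero mass, or on curved boundaries beyond Galashin's critical disc.

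### 1.3 Exact results

Put
$$P(x)=\prod_{r\ge0}(1-q^{2r}x)(1-q^{2r+2}/x),\qquad Q(x)=\prod_{r\ge0}(1+q^{2r+1}x)(1+q^{2r+1}/x).$$
With $E_p(\lambda)=\prod_{a=1}^pP(-\lambda v_a)/P(\lambda v_a)$, define
$$Y_{2l-1}=-ie^{i\alpha_{2l-1}}E_{2l-2}\frac{Q(-\lambda v_{2l-1})}{P(\lambda v_{2l-1})},\qquad Y_{2l}=e^{i\alpha_{2l}}E_{2l-1}\frac{Q(\lambda v_{2l})}{P(\lambda v_{2l})}.$$
The sides of $R$ come in opposite pairs, so $Y_{p+2n}=-Y_p$. For a unit vector $v$, let
$$h_v(p)=\#\{1\le a\le p:v_a=v\}-\#\{1\le a\le p:v_a=-v\},\qquad d(R)=\sum_v\max_{0\le p\le 2n}h_v(p).$$

**Theorem 1.** *For every region, every $q$ and every $j$,*
$$\sum_{l=j+1}^{j+n-1}M_{jl}\,(Y_{2l-1}-Y_{2l})=Y_{2j-1}+Y_{2j}.\tag{1}$$
*The functions $Y_1,\dots,Y_{2n}$ of $\lambda$ span a space of dimension $d(R)$. Consequently $\operatorname{span}\gamma_R$ is a subspace of $V_R$ of dimension exactly $d(R)$. One has $d(R)=n$ if and only if $R$ is non-alternating.*

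This contains the main theorem of [PM] for simple polygons. Identity (1) is a reformulation of that paper's inclusion $\operatorname{span}\gamma_R\subset V_R$, for which we give an independent proof. The dimension formula is the new part.

**Theorem 2.** *Let $R$ be the regular $2n$-gon. Put $t_r=(2r+1)\pi/n$ and*
$$\sum_{r\in\mathbb Z} g_ry^r=\prod_{s=1}^{n-1}P(iye^{i\pi s/n}),\qquad H_r=\sum_{s\in\mathbb Z}i^sq^{s^2}g_{r-s}.$$
*Then $H_0,\dots,H_{n-1}$ are nonzero, and for every $q$ and $0<d<n$,*
$$M_{j,j+d}=\frac1n\sum_{r=0}^{n-1}\tan\Big(\frac{\pi-t_r}4-\arg H_r\Big)\sin(dt_r).\tag{2}$$
*In particular,*
$$\partial_qM_{j,j+d}\big|_{q=0}=\frac4n\sum_{r=0}^{n-1}\frac{\cos(t_r/2)\sin(dt_r)}{\big(1+\sin\frac{t_r}2\big)\big(\sin\frac{t_r}2+\sin\frac\pi{2n}\big)}.\tag{3}$$

Formula (2) extends Galashin's evaluation to all temperatures. Formula (3) is the correction sought in [PM, §5].

### 1.4 The scaling limit

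Let $\Omega$ be a Jordan domain whose boundary $\Gamma$ has finite length $L$. Parametrise $\Gamma$ counterclockwise by arclength as $z(s)$. Assume that $z'(s)=e^{i\varphi(s)}$ almost everywhere, where $\varphi$ is right-continuous with left limits, all its jumps lie in $(-\pi,\pi)$, and $\varphi(s+L)=\varphi(s)+2\pi$. This covers all bounded convex domains and all piecewise $C^1$ Jordan domains without cusps.

For a region, let $\omega_l$ be the interior angle at $b_l$. Then
$$w_l-w_{l-1}=\ell_le^{i\varphi_l},\qquad \ell_l=2\delta\sin(\omega_l/2),\qquad\varphi_l=\alpha_{2l-1}+\alpha_{2l}.$$
Define $s_l$ by $s_0=0$ and $s_l-s_{l-1}=\ell_l$. A sequence of regions with $\delta\to0$ *approximates* $\Omega$ if:

* **(A1)** $w_0\to z(0)$, $s_n\to L$, and the $\omega_l$ stay in a compact subset of $(0,2\pi)$;
* **(A2)** whenever $s_l\to s$, all limit points of $\varphi_l$ lie in the closed interval between $\varphi(s-)$ and $\varphi(s)$.

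Call $z(s)$ *regular* if $\varphi_{l+1}-\varphi_l=O(\delta)$ uniformly for $s_l$ in a neighbourhood of $s$. The regular points form an open set $U\subset\Gamma$, on which $\varphi$ is locally Lipschitz.

Fix $m\in\mathbb R$. A *solution* is a smooth function $f$ with $\bar\partial f=m\bar f$. Put $N(s)=e^{i(\varphi(s)/2+\pi/4)}$, a square root of the inward normal. A *Hilbert kernel* at $x=z(a)\in U$ is a function $S\ge0$ on $\Gamma$ such that $\int_\Gamma|z-x|S\,ds<\infty$ and
$$\int_a^{a+L}S\,\operatorname{Re}(Nf)\,ds=-\operatorname{Im}\big(N(a)f(x)\big)\tag{4}$$
for every solution $f$ on $\mathbb C$ with $\operatorname{Re}(N(a)f(x))=0$.

Finally, for a conformal map $\psi$ from the unit disc onto $\Omega$, put
$$S_0(\psi(w),\psi(w'))=\frac1{\pi\,|\psi'(w)\psi'(w')|^{1/2}\,|w-w'|}.\tag{5}$$

**Theorem 3 (main theorem).** *Let regions approximate $\Omega$, and let $q=m\delta/2$. At each $x\in U$ there is a unique Hilbert kernel $S_m(x,\cdot)$. On pairs of distinct points of $U$, the function $S_m$ is continuous, positive and symmetric. If $b_j\to x$ and $b_l\to y$, with $x\neq y$ in $U$, then*
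$$\frac{\langle\sigma_{b_j}\sigma_{b_l}\rangle}{4\delta\,\sin(\omega_j/4)\sin(\omega_l/4)}\longrightarrow S_m(x,y).\tag{6}$$
*For $m=0$ the limit is the conformally covariant kernel (5). In general, $|\log(S_m/S_0)|\le C_\Omega|m|$.*

*If each spin is divided by $2\sqrt\delta\sin(\omega_l/4)$, the correlation at distinct, cyclically ordered points $x_1,\dots,x_{2r}\in U$ tends to $\operatorname{Pf}[S_m(x_a,x_b)]_{a<b}$.*

**Examples.**

1. Every sequence of convex regions with $\delta\to0$ that converges in the Hausdorff metric to a convex body approximates it, after a choice of labels. Indeed, perimeters and supporting lines converge, and the interior angles are bounded below. A point is regular if the nearby turning angles are $O(\delta)$. This covers the sides of parallelograms and hexagons. It also covers the whole boundary of any smooth centrally symmetric convex body, approximated by inscribed equilateral symmetric polygons. In that case every tiling contains rhombi with angles $O(\delta)$.

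2. Axis-parallel polygons in the square lattice, convex or not, are covered, and all points other than corners are regular. There $\omega_l=3\pi/2$, so the denominator in (6) is $1+\sqrt2$ times the lattice spacing.

Condition (A2) does exclude arbitrary staircase approximations, so Theorem 3 does not contain the results of [HK].

**Corollary 4.** *For regular $2n$-gons with $q=\pi m/(2n)$, $m\neq0$, and $2\pi d/n\to t\in(0,2\pi)$,*
$$nM_{j,j+d}\to\frac1{\sin(t/2)}+4\sum_{r\ge0}\frac{I_{r+1}(2m)}{I_r(2m)-I_{r+1}(2m)}\sin\big((r+\tfrac12)t\big),$$
*where the $I_r$ are the modified Bessel functions.*

The proof of Theorem 3 uses no discrete estimates inside the tiling. Identity (1) becomes (4) in the limit. Positivity and a uniqueness argument then give weak convergence, and a four-point inequality makes the convergence pointwise.

## 2. Proof of Theorem 1

We combine Smirnov's edge-switching argument [Sm], used off criticality in [BD, Pa], with the discrete massive exponentials of [BdTR].

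### 2.1 Loops

In the FK representation, $M_{jl}$ is the probability that $b_j$ and $b_l$ are connected. In each rhombus draw two disjoint arcs joining midpoints of adjacent sides. They turn around the white vertices if the edge is open, and around the black vertices if it is closed. Just outside $R$, draw an *outer arc* around each $b_l$, from side $2l-1$ to side $2l$.

We obtain loops, which we draw perpendicular to the sides and orient with black on the left. By Euler's formula, a configuration has weight proportional to
$$\sqrt2^{\,\#\text{loops}}\prod_{e\text{ open}}\frac{e^{2J_e}-1}{\sqrt2}.$$
Deleting the outer arc at $b_j$ leaves a simple path $\eta$ from side $2j$ to side $2j+2n-1$. It follows the outer boundary of the cluster of $b_j$. So it contains the outer arc at $b_l$ with probability $M_{jl}$.

When $\eta$ crosses a side with black end $b$ and white end $w$, write $w-b=\delta e^{2i\vartheta}$. Here $\vartheta$ starts at $\alpha_{2j}$ and changes by half the rotation of the tangent of $\eta$. The rotation of a simple path between boundary points does not depend on the path, so it can be read off from the all-open configuration. Hence $\vartheta=\alpha_{2l-1}-\pi/2$ at boundary side $2l-1$, and $\vartheta=\alpha_{2l}$ at boundary side $2l$, for side indices from $2j$ to $2j+2n-1$.

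Define $E$ on the vertices of the tiling by $E(w_0)=1$ and, along each side,
$$E(z+\delta v)=E(z)\,P(-\lambda v)/P(\lambda v).$$
This is consistent around every rhombus. Attach to each crossing the number
$$X=E(b)\,e^{i\vartheta}\,Q(\lambda e^{2i\vartheta})/P(\lambda e^{2i\vartheta}).$$
At boundary side $p$ it equals $Y_p$. The increments of $X$ along $\eta$ therefore sum to $-Y_{2j-1}-Y_{2j}$. The outer arcs contribute $\sum_lM_{jl}(Y_{2l}-Y_{2l-1})$ in expectation. So (1) follows once we show that each rhombus contributes zero in expectation.

### 2.2 One rhombus

By continuity we may assume $q\ne0$. Put $\lambda=qe^{-2it}$ and $u=\vartheta-t$. By the product formulas for the Jacobi functions, a step in direction $e^{2i\vartheta}$ multiplies $E$ by $\operatorname{dn}u/\sqrt{k'}$, and $X$ is a constant multiple of $E(b)\operatorname{cn}u$.

Fix a rhombus with angle $2\theta$ at its black vertices, and pair the configurations that differ only there. Suppose $\eta$ first enters the rhombus through side $1=bw$, with angle $\vartheta$. Let $b',w'$ be the other two vertices, and number the remaining sides $2=bw'$, $3=b'w'$, $4=b'w$.

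Let $X_1,\dots,X_4$ be the values of $X$ on these sides at the angles $\vartheta$, $\vartheta+\theta$, $\vartheta-\frac\pi2$, $\vartheta+\theta-\frac\pi2$. Since $\operatorname{cn}(u-\frac\pi2)=k'\operatorname{sn}u/\operatorname{dn}u$, they are proportional to
$$\operatorname{cn}u,\qquad\operatorname{cn}(u+\theta),\qquad\operatorname{sn}u\operatorname{dn}(u+\theta),\qquad\operatorname{dn}u\operatorname{sn}(u+\theta).$$
With $s=\operatorname{sn}\theta$ and $c=\operatorname{cn}\theta$, the addition formulas give $X_2=cX_1-sX_3$ and $X_4=sX_1+cX_3$. Since $e^{2J}=(1+s)/c$ and $\tanh J=s/(1+c)$, we get
$$X_2-X_3=e^{2J}(X_1-X_4),\qquad X_1-X_2=\tanh J\,(X_3+X_4).\tag{7}$$

The two paired paths agree after their last exit from the rhombus, and they end with the same angle. So they also have the same angle at that exit. There are two cases.

* *Side 2 is joined to side 3 outside the rhombus.* With the edge closed, $\eta$ runs $1\to2$ and $3\to4$. With the edge open, it runs $1\to4$, and there is one more loop. The contribution of the pair is proportional to
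$$(X_2-X_1+X_4-X_3)+(e^{2J}-1)(X_4-X_1).$$
* *Side 4 is joined to side 3 outside the rhombus.* With the edge open, $\eta$ runs $1\to4$ and $3\to2$, with angle $\vartheta+\frac\pi2$ at side 3. With the edge closed, it runs $1\to2$, and there is one more loop. The contribution is proportional to
$$2(X_2-X_1)+(e^{2J}-1)(X_4-X_1+X_2+X_3).$$

Both expressions vanish by (7). This proves (1).

### 2.3 The dimension

On the unit circle, $Q$ has no zero and $P$ has only a simple zero at $1$. So the order of the pole of $Y_p$ at $\lambda=1/v$ is $\max(h_v(p-1),h_v(p))$.

There are exactly $d=d(R)$ indices $p$ at which $h_{v_p}$ reaches a new maximum. For each of them, $Y_p$ has a pole at $1/v_p$ of higher order than any of $Y_1,\dots,Y_{p-1}$. Hence the dimension is at least $d$.

Put $\Delta(\lambda)=\prod_vP(\lambda v)^{\max h_v}$. If $q=0$, each $\Delta Y_p$ is a polynomial of degree less than $d$. If $q\ne0$, then
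$$P(q^2x)=-P(x)/x,\qquad Q(q^2x)=Q(x)/(qx),$$
so $Y_p(q^2\lambda)=q^{-1}Y_p(\lambda)$. Each $F=\Delta Y_p$ is thus holomorphic on $\mathbb C^*$ and satisfies $F(q^2\lambda)=c\lambda^{-d}F(\lambda)$, with $c\ne0$ independent of $p$.

In both cases, a linear combination of the $\Delta Y_p$ is determined by its coefficients of $\lambda^0,\dots,\lambda^{d-1}$. So the dimension is $d$, and
$$\text{these $d$ coefficients are coordinates on }\operatorname{span}\{\Delta Y_p\}.\tag{8}$$

Suppose $v$ occurs $a$ times among the sides. Then $\max h_v+\max h_{-v}$ is the range of a closed walk with $2a$ steps. It is at most $a$, with equality exactly when these sides occur in the cyclic order $v,\dots,v,-v,\dots,-v$. Thus $d(R)=n$ exactly for non-alternating regions.

Finally, set $x_{2l-1}=(-1)^lY_{2l-1}$ and $x_{2l}=(-1)^{l+1}Y_{2l}$. Then (1) becomes the system defining $V_R$. At $\lambda=e^{-2it}$, the product formulas give
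$$\frac{x_{p+1}}{x_p}=\frac{\operatorname{cn}(\alpha_p-t)}{k'\operatorname{sd}(\alpha_{p+1}-t)}\quad(p\text{ odd}),\qquad\frac{x_{p+1}}{x_p}=\frac{\operatorname{cd}(\alpha_p-t)}{\operatorname{sn}(\alpha_{p+1}-t)}\quad(p\text{ even}).$$
These are the ratios of consecutive coordinates of the curve $\gamma_R(t)$ of [PM], so $x$ is proportional to $\gamma_R(t)$. ∎

## 3. Proof of Theorem 2

Take $\alpha_p=p\pi/(2n)$. Then $\Delta=\prod_{a=1}^nP(\lambda v_a)$ and
$$\frac{\Delta E_{p-1}}{P(\lambda v_p)}=\prod_{s=1}^{n-1}P(\lambda v_pe^{i\pi s/n}).$$
The $g_r$ are real, by the symmetry $s\leftrightarrow n-s$. By Jacobi's triple product, $Q(x)$ is a positive multiple of $\sum_sq^{s^2}x^s$.

Substitute $\lambda v_p=iy$. Up to a nonzero factor depending only on $r$ and $q$, the coefficients of $\lambda^r$ in $\Delta Y_{2l}$ and $\Delta Y_{2l-1}$ are
$$H_re^{ilt_r}\qquad\text{and}\qquad-i\overline{H_r}\,e^{i(l-1/2)t_r}.$$
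By (8), $H_r\ne0$ for $0\le r<n$. The second coefficient is $-e^{2iA_r}$ times the first, where $A_r=(\pi-t_r)/4-\arg H_r$. So (1) gives
$$(e^{2iA_r}+1)\sum_{d=1}^{n-1}M_{j,j+d}\,e^{idt_r}=e^{2iA_r}-1 .$$
Hence $e^{2iA_r}\ne-1$, and the sum equals $i\tan A_r$. Fourier inversion gives (2).

The $g_r$ are even in $q$. At $q=0$, the Gaussian binomial theorem gives $g_r=\prod_{s=1}^r\cot\frac{s\pi}{2n}$ for $0\le r<n$, and the other $g_r$ vanish. Since $H_r=g_r+iq(g_{r-1}-g_{r+1})+O(q^2)$,
$$\partial_qA_r\big|_{q=0}=\cot\frac{(r+1)\pi}{2n}-\tan\frac{r\pi}{2n}=\frac{2\cos(t_r/2)}{\sin\frac{t_r}2+\sin\frac\pi{2n}}.$$
Also $\sec^2\frac{\pi-t_r}4=2/(1+\sin\frac{t_r}2)$. Differentiating (2) gives (3). ∎

## 4. The continuum problem

### 4.1 Preliminaries

We use these classical facts about Hardy spaces on the unit disc; see [Gar] for the first four.

* **F. and M. Riesz.** A measure on the circle that annihilates all polynomials is $g(w)\,dw$ with $g\in H^1$.
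* **Privalov.** Harmonic conjugation is bounded on $C^\beta$ for $0<\beta<1$, and preserves local Hölder continuity.
* **Zygmund.** If $g$ is holomorphic and $\sup|\operatorname{Im}g|<\pi/2$, then $e^{\pm g}\in H^p$ for some $p>1$.
* **Smirnov.** An $H^p$ function with bounded boundary values is bounded.
* **Neuwirth–Newman** [NN]. An $H^{1/2}$ function that is nonnegative almost everywhere on the circle is constant.

The domain $\Omega$ is regulated in the sense of [Po, §3.5]. For such domains, $\arg\psi'$ is the Poisson integral of $\varphi(s)-t-\pi/2$, where $\psi(e^{it})=z(s)$. The jumps of this function are smaller than $\pi$ in size, so it is a trigonometric polynomial plus a function of sup norm less than $\pi/2$. By Zygmund's theorem,
$$\psi',\ 1/\psi'\in H^p\quad\text{for some }p>1 .$$
In particular $\psi$ is Hölder continuous on the closed disc. By Privalov's theorem, $\psi'$ is then continuous and nonzero up to the boundary near the preimage of $U$.

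The equation $\bar\partial f=m\bar f$ is preserved by translations and by $f\mapsto e^{-ia/2}f(e^{-ia}\,\cdot)$. So (4) is invariant under rigid motions. Throughout this section we fix $x\in U$ and normalise
$$x=z(0)=0=\psi(1),\qquad\varphi(0)=-\pi/2 .$$
The inward normal at $0$ is then $1$. We regard $N$ as a function on $\Gamma\setminus\{0\}$, using $0<s<L$. In terms of the signed arclength $s$ near $0$,
$$z=-is+O(s^2),\qquad N=\operatorname{sgn}s+O(|s|).\tag{9}$$

Let $\mathcal E$ be the real span of the solutions
$$f_{c,\zeta}=c\,e_\zeta+m\,\overline{c\,e_\zeta/\zeta},\qquad e_\zeta(z)=e^{\zeta z+m^2\bar z/\zeta},\qquad c\in\mathbb C,\ \zeta\in\mathbb C^* .$$

**Lemma 5.** *Every solution in a disc centred at $0$ is a limit, locally in $C^1$, of elements of $\mathcal E$.*

*Proof.* For $r\ge0$, let $B_r$ be the coefficient of $\zeta^r$ in $e_\zeta$. It equals $m^{-r}I_r(2m|z|)e^{ir\arg z}$, or $z^r$ if $m=0$. Averaging $f_{c\zeta^{-r},\zeta}$ over $|\zeta|=1$ shows that
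$$cB_r+m\,\overline{cB_{r+1}}\tag{10}$$
lies in the closure of $\mathcal E$. This settles the case $m=0$.

If $m\ne0$, a solution satisfies $\partial\bar\partial f=m^2f$. So its angular Fourier mode of index $r\ge0$ is $c_rB_r$ for some $c_r$. Since $\bar f=\bar\partial f/m$ and $\bar\partial B_r=m^2B_{r+1}$, its mode of index $-r-1$ is $m\,\overline{c_rB_{r+1}}$. The Fourier series of $f$ is therefore a sum of terms (10), and it converges locally in $C^1$. ∎

### 4.2 Removing the mass

For $f$ of class $C^1$ near $\Gamma$, put $f^\flat(z)=(f(z)-f(0))/z$. By (9), this extends to a continuous function on $\Gamma$. The next lemma is a dual form of the Bers–Vekua similarity principle [Ve], which was applied to the massive Ising model in [Pa].

**Lemma 6.** *Let $\nu$ be a complex measure on $\Gamma$, let $\kappa\in\mathbb C$, and put*
$$T(f)=\int f^\flat\,d\nu+\kappa f(0).$$
*Suppose that $\operatorname{Re}T=0$ on $\mathcal E$. Then:*

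1. *There is a real function $u$ on $\Gamma$ such that $e^u\nu$ is the image under $\psi$ of $g(w)\,dw$, with $g\in H^1$. In particular, $\nu$ is absolutely continuous. Moreover $\|u\circ\psi\|_{C^\beta}\le C|m|$, where $\beta>0$ and $C$ do not depend on $x$, $\nu$, $\kappa$ or $m$.*
2. *For $f_\varepsilon(z)=i\varepsilon/(z+\varepsilon)$, we have $\operatorname{Re}T(f_\varepsilon)\to0$ as $\varepsilon\downarrow0$.*

*Proof.* Let $\Phi=-\frac2\pi K_0(2|mz|)$, or $\Phi=\frac2\pi\log|z|$ if $m=0$. This is a real fundamental solution of $\partial\bar\partial-m^2$. The functional $T$ is a distribution of order at most one, supported on $\Gamma$. Put
$$F=\partial\Phi*T-m\,\overline{\Phi*T},\qquad\text{so that}\qquad\bar\partial F+m\bar F=T .$$
For $w\notin\Gamma$ and $c\in\mathbb C$, we have $\operatorname{Re}(cF(w))=\operatorname{Re}T(k_{w,c})$, where
$$k_{w,c}(z)=c\,(\partial\Phi)(w-z)-m\bar c\,\Phi(w-z).$$
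The function $k_{w,c}$ is a solution away from $w$. By Lemma 5, $F(w)=0$ for large $|w|$. By real analyticity, $F=0$ outside $\overline\Omega$.

We claim that $zF$ and $\bar zF$ lie in $L^{3/2}$. The distribution $T$ is a sum of compactly supported measures and first derivatives of such measures. So $\Psi*T\in L^{3/2}_{\rm loc}$ whenever $\Psi\in W^{1,3/2}_{\rm loc}$. This applies to $\Psi=\Phi$, $z\partial\Phi$ and $\bar z\partial\Phi$. Moreover $zT=\nu$ and $\bar zT=(\bar z/z)\nu$ are measures, and $\partial\Phi\in L^{3/2}_{\rm loc}$. The claim now follows from
$$z(\partial\Phi*T)=(z\partial\Phi)*T+\partial\Phi*(zT)$$
and the same identity with $\bar z$ in place of $z$.

The functions $G=zF$ and $z\bar F$ have equal modulus almost everywhere. Hence
$$\bar\partial G=\nu+\rho G,\qquad|\rho|\le|m|\mathbf 1_\Omega .$$
Let $a=\frac1{\pi z}*\rho$. Then $\bar\partial a=\rho$ and $a\in W^{1,3}_{\rm loc}$, with $\|a\|_{C^{1/3}(\overline\Omega)}\le C|m|$. Test the equation for $G$ against $pe^{-a}$, where $p$ is a polynomial. This is allowed because $G\in L^{3/2}$ has compact support, and mollifications of $pe^{-a}$ converge locally uniformly and in $W^{1,3}_{\rm loc}$. The terms containing $\rho$ cancel, leaving
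$$\int pe^{-a}\,d\nu=0 .$$
By Mergelyan's theorem, this holds for all $p$ holomorphic in $\Omega$ and continuous on $\overline\Omega$.

By Privalov's theorem there is such a function $a_1$ with $\operatorname{Im}a_1=\operatorname{Im}a$ on $\Gamma$ and $\|a_1\circ\psi\|_{C^\beta}\le C|m|$. Then $u=a_1-a$ is real on $\Gamma$, and $e^u\nu$ annihilates all such $p$. The F. and M. Riesz theorem gives part 1. Changing $x$ only composes $\psi$ with rigid motions, so the constants are uniform.

For part 2, the point $-\varepsilon$ lies outside $\overline\Omega$, so $\operatorname{Re}T(k_{-\varepsilon,-i\pi\varepsilon})=0$. The difference $r_\varepsilon=k_{-\varepsilon,-i\pi\varepsilon}-f_\varepsilon$ satisfies, on bounded sets,
$$|r_\varepsilon|\le C\varepsilon\big(1+\big|\log|z+\varepsilon|\big|\big),\qquad|\nabla r_\varepsilon|\le C\varepsilon/|z+\varepsilon| .$$
By (9), $|z+\varepsilon|\ge c\varepsilon$ on $\Gamma$, and also on the segments from $0$ to nearby points of $\Gamma$. So $r_\varepsilon\to0$ uniformly on $\Gamma$, while $r_\varepsilon^\flat$ stays bounded. Since $\nu(\{0\})=0$, dominated convergence gives $T(r_\varepsilon)\to0$. ∎

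### 4.3 Uniqueness

In the next lemma $S_0$ stands for $S_0(0,\cdot)$.

**Lemma 7.** *Let $c\in\mathbb R$, and let $S$ be a real function on $\Gamma$ with $\int|zS|\,ds<\infty$. Suppose that*
$$\int_\Gamma S\operatorname{Re}(Nf)\,ds+c\operatorname{Im}f(0)=0\quad\text{for all }f\in\mathcal E\text{ with }\operatorname{Re}f(0)=0.\tag{11}$$
*If $S\ge0$, or if $S/S_0$ is bounded, then $S=c\,e^{u(0)-u}S_0$ almost everywhere, with $u$ as in Lemma 6.*

*Proof.* Put $d\nu=zNS\,ds$ and $\operatorname{Im}\kappa=\int S\operatorname{Im}N\,ds-c$. Then $\operatorname{Re}T(f)$ equals the left side of (11) for every $C^1$ function $f$ with $\operatorname{Re}f(0)=0$. We can therefore choose $\operatorname{Re}\kappa$ so that $\operatorname{Re}T=0$ on all of $\mathcal E$. Let $u$ and $g$ be given by Lemma 6, and set
$$W(w)=\frac{(w-1)\,g(w)}{i\,\psi(w)\sqrt{\psi'(w)}} .$$
The factor $(w-1)/\psi$ is bounded and $1/\sqrt{\psi'}\in H^2$. So $W\in H^{2/3}\subset H^{1/2}$.

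For almost every $w=e^{it}$ with $0<t<2\pi$, we have
$$iw\,g=e^u\psi NS\,|\psi'|,\qquad N=ie^{it/2}\sqrt{\psi'}/|\psi'|^{1/2},\qquad w-1=ie^{it/2}|w-1| .$$
Therefore $W=e^uS\,|\psi'|^{1/2}|w-1|$, which is a positive constant times $e^uS/S_0$.

If $S\ge0$, then $W$ is constant by the Neuwirth–Newman theorem. If $S/S_0$ is bounded, then $W$ is bounded by Smirnov's theorem and has real boundary values, so it is again constant. In both cases $S=c_1e^{u(0)-u}S_0$ for a real number $c_1$.

It remains to show that $c_1=c$. Near $0$ we have $\pi|s|S\to c_1$ and, by (9),
$$|\operatorname{Re}(Nf_\varepsilon)|\le C\varepsilon|s|/(\varepsilon^2+s^2).$$
Away from $0$, $f_\varepsilon\to0$ uniformly. Substituting $s=\varepsilon\xi$ and using dominated convergence,
$$\int_\Gamma S\operatorname{Re}(Nf_\varepsilon)\,ds\to\frac{c_1}\pi\int_{\mathbb R}\frac1\xi\operatorname{Re}\frac i{1-i\xi}\,d\xi=-c_1 .$$
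Since $f_\varepsilon(0)=i$, part 2 of Lemma 6 gives $c_1=c$. ∎

Taking $c=1$, every Hilbert kernel at $x$ has the form
$$S(y)=e^{u_x(x)-u_x(y)}S_0(x,y),\qquad\|u_x\circ\psi\|_{C^\beta}\le C|m| .\tag{12}$$
The difference of two Hilbert kernels is thus bounded by a multiple of $S_0$, and it satisfies (11) with $c=0$. By Lemma 7 it vanishes. So the Hilbert kernel is unique if it exists. We always use the representative (12).

## 5. Proof of Theorem 3

Write $S^\delta_{jl}$ for the left side of (6).

### Step 1. The approximate identity

Let $b_j\to x\in U$. Relabel the vertices and apply a convergent sequence of rigid motions so that $j=0$, $w_0=0$ and $\varphi_0=-\pi/2$. The limit domain is then normalised as in Section 4. Put $N_l=e^{i(\varphi_l/2+\pi/4)}$ and, for $0<l<n$,
$$p_l=S^\delta_{0l}\,\ell_l=M_{0l}\frac{\cos(\omega_l/4)}{\sin(\omega_0/4)},\qquad\Lambda=1+\sum_lp_l|w_l| .$$
By (A1), $p_l$ is comparable to $M_{0l}\in[0,1]$, and $\ell_l$ is comparable to $\delta$. By (A2) and bounded convergence, $w_l-z(s_l)\to0$ uniformly.

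Regularity of $x$ gives the analogue of (9) for $w_l$ and $N_l$, with $s=s_l$ or $s=s_l-s_n$. Since $\Gamma$ is a Jordan curve, it follows that
$$|w_l|\ge c\delta\min(l,n-l),\qquad|\operatorname{Im}N_l|\le C|w_l| .\tag{13}$$
It also follows that $f^\flat(w_l)\to f^\flat(y)$ whenever $w_l\to y\in\Gamma$, including $y=0$.

Take $\lambda=\delta\zeta/2$ with $\zeta\neq0$ fixed. Since $q=m\delta/2$, uniformly for $|v|=1$,
$$\frac{P(-\lambda v)}{P(\lambda v)}=\exp\Big(\zeta\delta v+\frac{m^2\delta\bar v}\zeta+O(\delta^3)\Big),\qquad\frac{Q(\lambda v)}{P(\lambda v)}=1+\frac{m\bar v}\zeta+O(\delta).$$
We also have $e^{i\alpha_{2l}}=N_le^{-i\omega_l/4}$ and $-ie^{i\alpha_{2l-1}}=-N_le^{i\omega_l/4}$. So, for $f=f_{c,\zeta}$,
$$\operatorname{Re}\big(c(Y_{2l-1}-Y_{2l})\big)=-2\cos(\omega_l/4)\operatorname{Re}(N_lf(w_l))+O(\delta),$$
$$\operatorname{Re}\big(c(Y_{2l-1}+Y_{2l})\big)=2\sin(\omega_l/4)\operatorname{Im}(N_lf(w_l))+O(\delta).$$

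Insert these into (1). The total error is $O(\delta+\delta\sum_l p_l)$. By (13), only $O(\delta^{-1/2})$ indices have $|w_l|\le\sqrt\delta$, and the other $p_l$ sum to at most $\Lambda/\sqrt\delta$. Hence, for each fixed $f\in\mathcal E$,
$$\sum_lp_l\operatorname{Re}(N_lf(w_l))+\operatorname{Im}f(0)=O(\sqrt\delta\,\Lambda).\tag{14}$$

### Step 2. Weak convergence

We do not yet know that $\Lambda$ is bounded, so we divide by it. Let $[w]$ denote the unit mass at $w$. Every subsequence has a further subsequence along which
$$\frac1\Lambda\sum p_l|w_l|\,[w_l]\to\mu,\qquad\frac1\Lambda\sum p_lN_lw_l\,[w_l]\to\nu,$$
$$\frac1\Lambda\to c,\qquad\frac1\Lambda\sum p_l\operatorname{Im}N_l\to c' .$$
The measures $\mu\ge0$ and $\nu$ are supported on $\Gamma$, and
$$c+\mu(\Gamma)=1.\tag{15}$$
For $f\in\mathcal E$ with $\operatorname{Re}f(0)=0$, equation (14) gives
$$\operatorname{Re}\int f^\flat d\nu+(c-c')\operatorname{Im}f(0)=0 .\tag{16}$$
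So Lemma 6 applies, with $\operatorname{Im}\kappa=c'-c$ and a suitable $\operatorname{Re}\kappa$. It shows that $\nu$ is absolutely continuous.

Consider the phases $N_lw_l/|w_l|$ as $w_l\to y$. If $y=0$, they tend to $-i$. At any other continuity point of $\varphi$, they tend to $N(y)y/|y|$. At each of the countably many corners, their limit points lie in an arc of length less than $\pi/2$, by (A2).

In all cases $|\nu(\{y\})|\ge\mu(\{y\})/2$, so $\mu$ has no atoms. The corners and the point $0$ are therefore $\mu$-negligible. Using the bound on $\operatorname{Im}N_l$ in (13), we obtain
$$d\nu=\frac{Nz}{|z|}\,d\mu,\qquad c'=\int\frac{\operatorname{Im}N}{|z|}\,d\mu .$$
Thus $d\mu=|z|S\,ds$ for some $S\ge0$, and (16) becomes (11).

If $c=0$, Lemma 7 gives $S=0$, which contradicts (15). So $c>0$. By Lemma 5, (11) extends to all solutions on $\mathbb C$ with $\operatorname{Re}f(0)=0$. Hence $S/c$ is a Hilbert kernel.

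This proves that $S_m(x,\cdot)$ exists. Formula (12) gives the case $m=0$ and the bound on $S_m/S_0$. By uniqueness, $\mu/c$ does not depend on the subsequence. So for each closed arc $J\subset\Gamma\setminus\{x\}$ and each sequence $b_j\to x$,
$$\sum_{l\in J}S^\delta_{jl}\,\ell_l\to\int_JS_m(x,y)\,|dy| ,\tag{17}$$
where $l\in J$ means $z(s_l)\in J$.

Since (17) holds along every sequence $b_j\to x$, its right side is continuous in $x\in U\setminus J$, and the convergence is locally uniform there. By (12), the functions $S_m(x,\cdot)$ are also locally equicontinuous on $U$ away from the diagonal. Hence $S_m$ is jointly continuous on pairs of distinct points of $U$. It is positive there by (12).

### Step 3. Pointwise convergence

Boundary spin correlations of a planar Ising model are the Pfaffians of their two-point functions [GBK]. In particular, for boundary vertices $a,b,c,d$ in cyclic order,
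$$\langle\sigma_a\sigma_b\sigma_c\sigma_d\rangle=M_{ab}M_{cd}-M_{ac}M_{bd}+M_{ad}M_{bc}.$$
By Griffiths' second inequality, the left side is at least $M_{ab}M_{cd}$. Hence
$$M_{ac}M_{bd}\le M_{ad}M_{bc}.\tag{18}$$
This is a case of the total positivity studied in [Li]. It also holds for $S^\delta$, because the normalising factors on the two sides agree.

Let $b_j\to x$ and $b_l\to y$, with $x\ne y$ in $U$. Choose short closed arcs $I,J\subset U\setminus\{x,y\}$, with $I$ just after $x$ and $J$ just after $y$. For $j'\in I$ and $l'\in J$, inequality (18) gives
$$S^\delta_{jl}S^\delta_{j'l'}\le S^\delta_{jl'}S^\delta_{lj'}.$$
Multiply by $\ell_{j'}\ell_{l'}$, sum over $j'$ and $l'$, and use (17) with its local uniformity:
$$\limsup S^\delta_{jl}\le\frac{\int_JS_m(x,\cdot)\ \int_IS_m(y,\cdot)}{\int_I\int_JS_m}.$$
As $I$ shrinks to $x$ and $J$ shrinks to $y$, the right side tends to $S_m(y,x)$.

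If $J$ is placed just before $y$ instead, (18) gives the reverse inequality. The same argument then shows that $\liminf S^\delta_{jl}\ge S_m(y,x)$. So $S^\delta_{jl}\to S_m(y,x)$.

Exchanging $j$ and $l$ shows that $S_m$ is symmetric, and (6) follows. The multipoint statement follows from the Pfaffian formula. ∎

## 6. Proof of Corollary 4

With $\delta=\pi/n$, the regular polygons approximate the unit disc, and every boundary point is regular. Since $\omega_l\to\pi$, Theorem 3 gives
$$nM_{j,j+d}\to2\pi S(t),\qquad S(t)=S_m(1,e^{it}).$$
Symmetry and rotation invariance give $S(t)=S(2\pi-t)$.

Here $N=ie^{it/2}$. Applying (4) to the solution (10) with $c=1$ gives
$$\int_0^{2\pi}S(t)\sin\big((r+\tfrac12)t\big)\,dt=\frac{I_r(2m)+I_{r+1}(2m)}{I_r(2m)-I_{r+1}(2m)} .$$
For $S_0(t)=1/(2\pi\sin\frac t2)$, the same integral equals $1$. By (12), $S-S_0$ is integrable. Being symmetric about $t=\pi$, it has the sine series
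$$\frac2\pi\sum_{r\ge0}\frac{I_{r+1}(2m)}{I_r(2m)-I_{r+1}(2m)}\sin\big((r+\tfrac12)t\big).$$
The Bessel ratio is $m/(r+1)+O(r^{-2})$. So the series converges in $L^2$ and locally uniformly on $(0,2\pi)$, and its sum is the continuous function $S-S_0$. ∎
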